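\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\del}{\partial}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The deformations of nodoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazzeo and Pacard showed that constant mean curvature surfaces with $j$-fold rotational symmetry and a screw symmetry bifurcate from the Delaunay nodoids. We locate these bifurcations exactly and prove that the branches are real analytic for every $j\geq 2$ and every angle. We then drop all symmetry assumptions and determine every complete constant mean curvature annulus close to a given nodoid. The new surfaces extend to families parametrized by explicit polyhedra, some of which join nodoids to helicoidal surfaces. Finally, we prove that an immersed constant mean curvature annulus is of finite type exactly when its area growth is uniformly linear, and that cylindrical boundedness alone does not suffice.
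\end{abstract}

\maketitle

\section{Introduction}

The surfaces of revolution in $\R^3$ with constant mean curvature one (CMC, for short) go back to Delaunay \cite{Del}. Apart from the sphere, they form a family $D_\tau$ consisting of the embedded unduloids, $0<\tau\le 1$, and the immersed nodoids, $\tau<0$. The unduloids control the embedded theory. An annular end of a properly embedded CMC surface is cylindrically bounded \cite{Mee} and asymptotic to an unduloid, and a properly embedded CMC annulus is an unduloid \cite{KKS}.

Nodoids are less rigid. Let $R_j$ be the rotation by $2\pi/j$ about the axis. Call a surface $T_{j,\alpha}$-symmetric if it is invariant under $R_j$, under no such rotation of higher order, and under a screw motion of angle $\alpha$. Mazzeo and Pacard \cite{MP} proved that such surfaces bifurcate from the nodoids when $j\ge2$ and $0<|\alpha|\le\pi/j$. For $j$ larger than an unspecified constant they obtained an analytic branch, and located it up to an error $O(1/j)$. They conjectured that the restriction on $j$ is unnecessary and that there are exactly two branches for each $(j,\alpha)$. They also asked for a global version of the construction, and for a characterization of the cylindrically bounded CMC surfaces with two ends.

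The later work closest to ours concerns the untwisted case $\alpha=0$. Rossman \cite{Ros} found numerically that the first bifurcation occurs at $\tau=-\sqrt3$. The untwisted families were studied by Grosse-Brauckmann \cite{GB}, and beyond the perturbative range by He \cite{He}. Their metrics are given by the elliptic functions of Abresch \cite{Ab} and Walter \cite{Wa}, and we claim no novelty for their existence. Related annuli with prismatic symmetry appear in \cite{CFM}.

\medskip

We now state our results. A \emph{CMC cylinder} is a conformal CMC immersion of $\calC=\C/2\pi i\Z$, on which we write $z=s+i\theta$. For $j\ge2$ and $\tau^2\ge j^2-1$, set
\begin{equation}\label{eq:Theta}
\Theta_j(\tau)=j\sqrt{j^2-1}\int_0^{2\pi}\sqrt{\frac{\tau^2+1-j^2}{\tau^2+\cos^2x}}\;\frac{dx}{j^2-1+\cos^2x}.
\end{equation}
This increases from $0$ to $2\pi$ as $\tau^2$ increases from $j^2-1$ to $\infty$.

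\begin{theorem}\label{th:1}
Let $j\ge2$ and $|\beta|<2\pi$, and let $\tau<0$ be the solution of $\Theta_j(\tau)=|\beta|$. Then
\begin{equation}\label{eq:bounds}
\frac{j^2-1}{1-(\beta/2\pi)^2}\le\tau^2\le\frac{j^2}{1-(\beta/2\pi)^2}-1,
\end{equation}
and a real analytic branch of CMC cylinders bifurcates from $D_\tau$. These are invariant under $R_j$ and under a screw motion of angle $\beta/j$, whose translation length tends to the period of $D_\tau$. The initial normal variation is a nonzero Jacobi field $\re(\psi(s)e^{ij\theta})$.

For all but countably many $\alpha\in[-\pi/j,\pi/j]$, the two branches with $\beta\equiv j\alpha\pmod{2\pi}$ are the only $T_{j,\alpha}$-symmetric branches of the bifurcation problem of \cite{MP}.
\end{theorem}

Some exceptions must be allowed, since there is a third branch when $\alpha=\pi/j$ (Remark \ref{re:third}). The kernel of the Jacobi operator need not be simple at these values of $\tau$. We therefore work with cylinders of \emph{finite type}, in the sense of Pinkall and Sterling \cite{PS} and Bobenko \cite{Bob}; the definition is recalled in \S3. This also lets us do without symmetry.

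\begin{definition}
A complete CMC annulus is \emph{$\delta$-close} to $D_\tau$ if each of its points lies in an essential subannulus which is congruent to a normal graph, of $C^2$ norm less than $\delta$, over the part $|s|\le1/\delta$ of $D_\tau$, with the given point lying over the central period.
\end{definition}

\begin{theorem}\label{th:2}
Let $\tau<0$ and $N=\lfloor\sqrt{1+\tau^2}\rfloor-1$. There is a real analytic manifold $\calM$ of dimension $4N+2$, whose points are distinct congruence classes of parametrized CMC cylinders of finite type, which contains $D_\tau$ and has the following properties.
\begin{enumerate}
\item[(i)] If $\delta$ is small, every complete CMC annulus which is $\delta$-close to $D_\tau$ belongs to $\calM$.
\item[(ii)] For any $\delta>0$, all points of $\calM$ near enough to $D_\tau$ are $\delta$-close to it.
\item[(iii)] Every Jacobi field of polynomial growth on $D_\tau$ is the normal variation of a curve in $\calM$, composed with rigid motions.
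\end{enumerate}
In particular, $D_\tau$ has only Delaunay deformations if and only if $\tau>-\sqrt3$.
\end{theorem}

Our next result follows these surfaces far from the nodoids. A \emph{configuration} is a number $L>1$ together with finitely many intervals $I_n=[n-h_n,n+h_n]\subset(-L,L)$, where $n\in\Z$ and $h_n>0$, which have disjoint interiors and one of which has $1$ as an endpoint. We put $h_n=0$ for the other $n$, and use $(L,h)$ to topologize the set of configurations.

\begin{theorem}\label{th:3}
There is a continuous injective map from configurations to CMC cylinders of finite type with the following properties.
\begin{enumerate}
\item[(i)] The single interval $I_0=[-1,1]$, with $L=\sqrt{1+\tau^2}$, gives $D_\tau$.
\item[(ii)] If $j$ divides the center of every interval, the surface is $R_j$-invariant.
\item[(iii)] Near the nodoids, the branches of Theorem \ref{th:1} with $\beta\ne0$ lie in the two-parameter families $h_0=1$, $0\le h_{\pm j}<\min(j-1,L-j)$.
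\item[(iv)] If $\tau^2>4j(j-1)$, a path of these $R_j$-invariant surfaces joins $D_\tau$ to a helicoidal surface which is not rotational.
\item[(v)] If $\sqrt{1+\tau^2}\notin\Z$, every point of $\calM$ near $D_\tau$ is isospectral to the surface of a configuration.
\end{enumerate}
\end{theorem}

The proof builds spectral curves by folding the boundary of a half-plane. It is modeled on the comb domains of Marchenko and Ostrovskii \cite{MO}. Deformations of spectral curves of CMC cylinders, including the opening of double points, were developed by Kilian and Schmidt \cite{KS}.

Lastly, say that a surface has \emph{uniformly linear area growth} if it carries a proper $1$-Lipschitz function $\rho$ such that the area of $\{r\le\rho\le r+1\}$ is bounded independently of $r$. This holds for a proper, cylindrically bounded immersion whose area in unit balls is bounded, by taking for $\rho$ the height along the axis.

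\begin{theorem}\label{th:4}
An immersed CMC annulus has uniformly linear area growth if and only if it is a cylinder of finite type. It is then cylindrically bounded, has bounded curvature and has no umbilics. On the other hand, there is a properly immersed, cylindrically bounded CMC annulus which is not of finite type.
\end{theorem}

Hauswirth, Kilian and Schmidt \cite{HKS} showed that bounded solutions of the sinh-Gordon equation on a cylinder are of finite type; we reprove this with uniform estimates. The point of Theorem \ref{th:4} is that nothing is assumed about the curvature, the Hopf differential or the conformal type.

\section{Spectral analysis of the Jacobi operator}

Fix $\tau<0$ and put $L=\sqrt{1+\tau^2}$. As in \cite{MP}, let $\sigma$ be the nonconstant solution of
\[
\sigma'^2+\tau^2\sinh^2\sigma=1,\qquad\sigma'(0)=0,\quad\sigma(0)<0,
\]
and let $2\pi s_\tau$ be its period. Then $D_\tau$ is parametrized conformally by
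\[
X_\tau=\tfrac12(\tau e^\sigma\cos\theta,\ \tau e^\sigma\sin\theta,\ \kappa),\qquad\kappa'=-\tau^2e^\sigma\sinh\sigma .
\]
The substitution $\tau\sinh\sigma=\cos x$ gives $ds=dx/\sqrt{\tau^2+\cos^2x}$. It shows that $\tau s_\tau$ and the translation period $\frac12\oint\cos^2x\,ds$ both have nonzero derivative in $\tau$.

The function $\psi(s)e^{\pm ij\theta}$ is a Jacobi field when
\begin{equation}\label{eq:jac}
\psi''+(\tau^2\cosh2\sigma-j^2)\psi=0 .
\end{equation}
This is a Lam\'e equation, and Hermite's classical method solves it.

\begin{lemma}\label{le:lame}
For real $j>1$, put
\[
P=j^2-\sigma'^2,\qquad W^2=j^2(j^2-1)(L^2-j^2),\qquad\vartheta(s)=\int_0^s\frac{W}{P}.
\]
Then $\sqrt P\,e^{\pm i\vartheta}$ solves \eqref{eq:jac}.
\end{lemma}

\begin{proof}
The claim amounts to $\frac12PP''-\frac14P'^2+(\tau^2\cosh2\sigma-j^2)P^2=W^2$. With $w=\tau^2\sinh^2\sigma$ we have $P=j^2-1+w$, $\tau^2\cosh2\sigma=\tau^2+2w$ and $w'^2=4w(\tau^2+w)(1-w)$. On substituting, the terms in $w$, $w^2$ and $w^3$ cancel, and the constant term is $W^2$.
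\end{proof}

When $j>L$, $W$ is imaginary, and every nonzero solution grows exponentially in some direction. When $1<j<L$, all solutions are bounded, and $|\vartheta(2\pi s_\tau)|=\Theta_j(\tau)$. For $j=0,1,L$ there are the periodic solutions $\sigma'$, $\sinh\sigma$, $\sqrt P$, so all solutions grow at most linearly. Hence the Jacobi fields of polynomial growth form a space of dimension $4N+6$. Those induced by Killing fields form a subspace of dimension $5$.

The square root under the integral in \eqref{eq:Theta} has positive derivative in $\tau^2$, and its square lies between $1-j^2/(\tau^2+1)$ and $1-(j^2-1)/\tau^2$. If it is replaced by $1$, then \eqref{eq:Theta} equals $2\pi$. This proves the monotonicity of $\Theta_j$ and the bounds \eqref{eq:bounds}.

\section{The monodromy}

\subsection{Frames}
The material in this subsection and the next is standard, up to normalization; see \cite{Bob} and \cite{HKS}. Let $X$ be a conformal CMC immersion with metric $e^{2u}|dz|^2$. Choose the normal $\nu$ so that $\Delta X=2e^{2u}\nu$, and put $Q=-2\langle X_{zz},\nu\rangle$. Then $Q$ is holomorphic, the pair $(u,Q)$ determines $X$ up to congruence, and
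\begin{equation}\label{eq:gauss}
\Delta u+e^{2u}-|Q|^2e^{-2u}=0 .
\end{equation}
These equations say that
\[
\calA=\frac12\begin{pmatrix}u_z&\lambda^{-1}e^u\\Qe^{-u}&-u_z\end{pmatrix}dz-\frac12\begin{pmatrix}u_{\bar z}&\bar Qe^{-u}\\\lambda e^u&-u_{\bar z}\end{pmatrix}d\bar z
\]
is flat for all $\lambda\in\C^*$. Let $dF=F\calA$ with $F(0)=I$. For a scalar or matrix function write $f^\dagger(\lambda)=f(1/\bar\lambda)^*$, so that $F^\dagger=F^{-1}$. With $\lambda=e^{it}$, the immersion is recovered as
\[
X=2\,\del_tF\,F^{-1}\big|_{t=0}\in\mathfrak{su}(2)\cong\R^3,
\]
where the squared norm is the determinant. If $(u,Q)$ has period $2\pi i$, the \emph{monodromy} is $M(\lambda)=F(2\pi i,\lambda)$. The map $X$ descends to $\calC$ exactly when $M=\pm I+O((\lambda-1)^2)$. Two cylinders are \emph{isospectral} if they have the same $\tr M$.

We shall use traceless solutions of the Lax equation
\begin{equation}\label{eq:lax}
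dY=[Y,\calA].
\end{equation}
Differentiating its diagonal part shows that $\Delta Y_{11}+2(e^{2u}+|Q|^2e^{-2u})Y_{11}=0$, so $Y_{11}$ is a Jacobi field.

\subsection{Cylinders of finite type}
Let $\calP_g$ be the set of matrices
\[
\xi=\begin{pmatrix}A&B/\lambda\\C&-A\end{pmatrix},\qquad\xi^\dagger=\epsilon\lambda^{1-g}\xi\quad\text{for some }|\epsilon|=1,
\]
where $A,B,C$ are polynomials in $\lambda$, $B(0)>0$ and $C(0)\ne0$. Then $\deg A<g$, $\deg B=g$, and the roots of $C$ are the reflections of those of $B$ in the unit circle. Thus $\calP_g$ is a real analytic manifold of dimension $3g+2$. We write $y^2=-\det\xi$.

For $\xi\in\calP_g$, take the Iwasawa factorization $\exp(z\xi/2)=FG$. Here $F^\dagger=F^{-1}$, while $G$ is holomorphic at $\lambda=0$ and is upper triangular there with positive diagonal. The factorization is unique, and $\xi(z)=F^{-1}\xi F=G\xi G^{-1}$ defines an analytic action of $\C$ on $\calP_g$. The factor $F$ is the frame of a solution of \eqref{eq:gauss}, given in terms of the entries of $\xi(z)$ by
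\[
e^u=B(0),\qquad2u_z=A(0),\qquad Q=B(0)C(0).
\]
The action preserves $\epsilon$, $\det\xi$ and $Q$. Since $|\xi|^2=2|\det\xi|$ on the unit circle, both $\xi(z)$ and $u$ are bounded.

Call $\xi$ \emph{closed} if $F(2\pi i)=m_0I+m\xi$, where $m_0$ and $m$ are holomorphic on $\C^*$ and $m$ vanishes at least to second order at $\lambda=1$. This property is preserved by the action, and implies that $X$ descends to $\calC$. The resulting surfaces are the \emph{cylinders of finite type}.

They are cylindrically bounded. Indeed, after dividing by a power of $1-\lambda$ we may assume that $\xi\ne0$ at $\lambda=1$. Differentiating $F\xi(z)=\xi F$ there gives $F\,\del_t\xi(z)F^{-1}=\del_t\xi+\frac12[\xi,X]$, so $[\xi,X]$ is bounded.

\begin{lemma}\label{le:per}
Let $\xi\in\calP_g$ and $j\ge1$. Suppose that $\hat M:\C^*\to SL_2(\C)$ is holomorphic, commutes with $\xi$, is unitary on the unit circle, and equals $\exp(i\pi f\xi/j)$ near $0$, where $f$ is holomorphic and $f(0)=1$. Then $F(2\pi i/j)=\hat M$, and $2\pi i/j$ is a period of $\xi(z)$.
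\end{lemma}

\begin{proof}
The function $\hat M^{-1}\exp(i\pi\xi/j)$ is holomorphic at $0$, and is unipotent and upper triangular there. It is therefore the factor $G$.
\end{proof}

If moreover $\xi$ is closed and $\hat M(1)$ has eigenvalues $e^{\pm i\pi/j}$, then this period acts on $X$ by a rigid motion of angle $2\pi/j$ whose $j$th power is the identity. So $X$ is $R_j$-invariant.

The nodoid has $e^u=\frac12|\tau|e^\sigma$ and $Q=-\tau^2/4$. It is generated by
\[
\xi_\tau=-2i\calA(\del_\theta)=\begin{pmatrix}\sigma'&\lambda^{-1}e^u+Qe^{-u}\\Qe^{-u}+\lambda e^u&-\sigma'\end{pmatrix}\in\calP_1,
\]
which never vanishes. Its monodromy is $\exp(i\pi\xi_\tau)$, and the eigenvalues $\pm q_\tau$ of $\xi_\tau$ are given by
\[
q_\tau^2=1+\tfrac14\tau^2(2-\lambda-\lambda^{-1}).
\]
On the unit circle we take $q_\tau\in[1,L]$.

\begin{lemma}\label{le:modes}
Let $Y$ solve \eqref{eq:lax} on $D_\tau$, at a point $\lambda$ where $q_\tau=n$ is a positive integer. Then $Y=c\,\xi_\tau+Y_+(s)e^{in\theta}+Y_-(s)e^{-in\theta}$. If $Y_\pm\ne0$, its diagonal entry is a nonzero solution of \eqref{eq:jac} with $j=n$.
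\end{lemma}

\begin{proof}
Since $\del_\theta Y=\frac i2[Y,\xi_\tau]$, this is the decomposition into eigenvectors of $\operatorname{ad}\xi_\tau$, and each term solves \eqref{eq:lax}. The matrices $Y_\pm$ are nilpotent. If a nonzero one had vanishing diagonal, it would be strictly triangular. Then $\xi_\tau$ would be triangular for all $s$, which is false.
\end{proof}

\subsection{Bounded solutions}

\begin{proposition}\label{pr:ft}
Let $X$ be a CMC cylinder with $Q\neq0$ constant and with $u$, $\nabla u$ and $\log|Q|$ bounded by $K_0$. Then $X$ is generated by a closed $\xi$ which has no zeros in $\C^*$. There are $r_0,K>0$, depending only on $K_0$, such that $BC\ne0$ and $|A|+|C|\le K|B|$ for $|\lambda|\le r_0$.
\end{proposition}

\begin{proof}
Let $\lambda$ be small and $\zeta^2=Q/\lambda$. The gauge $\operatorname{diag}(\gamma,\gamma^{-1})$, where $\gamma^2=e^u\zeta/Q$, turns $\calA$ into $\frac12\zeta J\,dz+O(1)$, with $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Let $Y\ne0$ be a bounded solution of \eqref{eq:lax} on $\C$. In the new gauge, let $x_0$ be its component along $J$ and $x_\pm$ its components along the other eigenvectors of $\operatorname{ad}J$. On any line with direction $\bar\zeta/|\zeta|$ we have $x_\pm'=\pm|\zeta|x_\pm+O(|x|)$. Boundedness gives $\sup|x_\pm|\le K|\zeta|^{-1}\sup|x_0|$ on the line. As $\det Y$ is constant, $|x_0|\ge\frac12\sup|x_0|$, so $x_\pm=O(x_0/\zeta)$ pointwise. In the original gauge this reads
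\begin{equation}\label{eq:ratio}
Y_{12}\ne0,\qquad\frac{Y_{11}}{\lambda Y_{12}}=O(1),\qquad\frac{Y_{21}}{\lambda Y_{12}}=Qe^{-2u}+O(|\lambda|^{1/2}).
\end{equation}

Apply this to the traceless part $Y$ of $F(z)^{-1}F(z+2\pi i)$. This is bounded in $z$ for each $\lambda$. It is not identically zero, since the same gauge shows that $M$ is exponentially large when $i\zeta$ is large and real. The two ratios in \eqref{eq:ratio} are meromorphic on $\C^*$ and holomorphic at $0$. They are meromorphic at $\infty$ because $Y^\dagger=-Y$. So they are rational, and clearing denominators gives $Y=m\,\xi$, where $\xi$ has no zeros in $\C^*$, $B(0)=e^u$ and $C(0)=Qe^{-u}$. The rational function $\xi^\dagger/\xi$ has no zeros or poles in $\C^*$, so $\xi\in\calP_g$ for some $g$.

We have done this for each $z$. The quotient $m(z)^2/m(0)^2=\det\xi(0)/\det\xi(z)$ is rational in $\lambda$, has no zeros or poles in $\C^*$, and equals $1$ at $\lambda=0$. By continuity, then, $m$ is independent of $z$, and $\xi(z)$ solves \eqref{eq:lax}. The $\lambda^{-1}$ term of that equation gives $A(0)=2u_z$. So $\xi(z)$ solves the differential equation of the action above and generates $u$. It is closed because $X$ is defined on $\calC$. The estimates follow from \eqref{eq:ratio} applied to $\xi(z)$.
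\end{proof}

\section{CMC deformations of nodoids}

\subsection{The closing conditions}
The polynomial
\[
p_0=\prod_{n=2}^{\lfloor L\rfloor}\frac{\lambda\,(q_\tau^2-n^2)}{Q}
\]
has degree $2N$ and $p_0(0)=1$. Its zeros, with multiplicity, are those of $\sin\pi q_\tau$ on the unit circle other than $\lambda=1$. Let $p$ be either $p_0$ or a linear factor of it with $p(0)=1$. Put $g=\deg p+1$ and $\xi_*=p\,\xi_\tau|_{s=0}\in\calP_g$. This is closed and generates $D_\tau$.

The orbit of $\xi_*$ is a circle, and it is \emph{stable}: orbits which start near it stay near it. To see this, suppose that $\xi$ has the same $\epsilon$ and determinant as $\xi_*$. Then $|\xi|^2=2|p|^2q_\tau^2$ on the unit circle, so $p$ divides $\xi$. The quotient has the same determinant as $\xi_\tau$, and so equals $\xi_\tau(s)$ for some $s$. The orbit is therefore a whole fiber of the conserved quantity $(\epsilon,\det\xi)$, which is a proper map over $\{Q\ne0\}$.

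Let $\calN\subset\{A=0\}$ be the manifold of products $\tilde p\,\xi_1$ near $\xi_*$, with $\xi_1\in\calP_1$ and $\tilde p(0)=1$. It has dimension $(g-1)+4$. Since $\sigma(0)\ne0$, it is parametrized by $\tilde p$ and $y_1^2=-\det\xi_1$.

\begin{proposition}\label{pr:loc}
The closed elements in a small invariant neighborhood of the orbit of $\xi_*$ form a real analytic manifold $\calM_p$ of dimension $2g$. It meets $\calN$ transversally, in a curve of nodoids. If $p$ is linear and $q_\tau=j$ at its root, these surfaces are $R_j$-invariant.
\end{proposition}

\begin{proof}
It suffices to work near $\xi_*$. Let $\calD$ be a union of small disks about the zeros of $p$, each symmetric in the unit circle. Let $n$ be the locally constant function on $\calD$ which equals $q_\tau$ at these zeros. Near $\del\calD$ and near $\lambda=1$ we use the branch of $y$ close to $pq_\tau$. We claim that $\xi$ is closed if and only if there is a holomorphic function $f$ on $\C\setminus\calD$ such that
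\begin{equation}\label{eq:f}
f(0)=1,\qquad f=\epsilon\lambda^{1-g}f^\dagger,\qquad f-n/y\ \text{ extends holomorphically to }\calD,
\end{equation}
and such that $q=fy$ satisfies $q(1)=1$ and $q'(1)=0$.

Given $f$, the functions $\exp(i\pi f\xi)$ outside $\calD$ and $(-1)^n\exp(i\pi(f-n/y)\xi)$ inside $\calD$ agree on $\del\calD$. Lemma \ref{le:per} then shows that $\xi$ is closed. If $n\equiv j$, we can divide $f$ and $n$ by $j$ in these formulas, which gives the $R_j$-invariance.

Conversely, let $\xi$ be closed. Then $\exp(-i\pi\xi/p)M=\exp(i\pi(1-1/p)\xi)\,G(2\pi i)^{-1}$ is holomorphic at $0$. It is close to $I$ on $\{|\lambda|\le2\}\setminus\calD$, by continuity and the maximum principle, and it commutes with $\xi$. Its logarithm is thus $i\pi h\xi$, with $h$ small and $h(0)=0$. Put $f=1/p+h$. Unitarity of $M$ gives the second condition in \eqref{eq:f}, which extends $f$ to large $\lambda$. On $\calD$, the matrix $(-1)^nM$ is close to $I$, and its logarithm is $i\pi\tilde f\xi$ with $\tilde f$ holomorphic, since $m$ is. On $\del\calD$ the function $(f-\tilde f)y$ is an integer close to $n$, so it equals $n$. Finally $m=i\sin(\pi q)/y$, which gives the conditions at $\lambda=1$. This proves the claim.

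If $g=1$, then $f\equiv1$ and $\epsilon=1$. So $A$ is real, $u_\theta=0$, and only nodoids occur. Let $g\ge2$. Then $f$ vanishes at $\infty$, so it must be
\[
f(\lambda)=\frac1{2\pi i}\int_{\del\calD}\frac{n\,d\mu}{y(\mu)(\lambda-\mu)}=\sum_{k\ge0}c_k\lambda^{-k-1},
\]
the series being the expansion at $\infty$. Use this to define $f$ for every $\xi$ near $\xi_*$. The third condition in \eqref{eq:f} then holds. Since $y^\dagger=\epsilon\lambda^{1-g}y$, it holds for $\epsilon\lambda^{1-g}f^\dagger$ as well, and Liouville's theorem gives
\begin{equation}\label{eq:real}
\epsilon\lambda^{1-g}f^\dagger-f=\epsilon\sum_{k=0}^{g-3}\bar c_k\lambda^{k+2-g}.
\end{equation}
Expanding at $\infty$, we get $c_k=-\epsilon\,\bar c_{g-3-k}$ for $k\le g-3$. Closedness is therefore equivalent to the $(g-2)+2+2=g+2$ real analytic equations
\begin{equation}\label{eq:sys}
c_0=\dots=c_{g-3}=0,\qquad f(0)=1,\qquad\re q(1)=1,\quad\re\del_tq(1)=0 .
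\end{equation}

It remains to show that their linearization along $\calN$ has a kernel of dimension at most one, for then it is onto. On $\calN$ we have $f=r/\tilde p$ with $\deg r\le g-2$. Also $q=ry_1$, and $ry_1-n=\tilde p\,\gamma$ with $\gamma$ holomorphic on $\calD$. At $\xi_*$, $r=1$ and $\gamma=(q_\tau-n)/p$. For a vector in the kernel, the first two groups of equations give $\dot r=0$, so $\dot q=\dot y_1$. By \eqref{eq:real}, this is real on the unit circle. The last two equations now make $q_\tau\dot y_1$ a real multiple of $2-\lambda-\lambda^{-1}$, so $\dot y_1$ comes from a variation $\dot\tau$. Moreover
\[
\dot y_1=\dot p\,\gamma+p\,\dot\gamma,\qquad\dot p(0)=0 .
\]
If $\gamma$ has no zeros, this determines $\dot p$ from $\dot\tau$. That is always so when $p=p_0$. In the only other case, $p=1+\lambda$ and $\gamma(-1)=0$. Then $\dot\tau=0$, and only the one real parameter in $\dot p$ is left.
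\end{proof}

It follows that $\calM_p^0=\calM_p\cap\{A=0\}$ is a manifold of dimension $g$. Suppose that $p$ has simple zeros, and let $a_1,\dots,a_{g-1}$ be the nearby roots of $B$. Inside $\{A=0\}$, the manifold $\calN$ is cut out by the functions $\log|a_k|$. By transversality, \emph{these functions are part of a coordinate system on $\calM_p^0$.}

\subsection{Proof of Theorem \ref{th:2}}
Take $\calM=\calM_{p_0}$. For $\xi\in\calM$, the function $m$ has no zeros in $\calD$, and $\xi$ has none outside $\calD$. So if two points of $\calM$ have the same monodromy, their quotient is rational, has no zeros or poles in $\C^*$, and equals $1$ at $0$. Hence distinct points give distinct pairs $(u,Q)$. Part (ii) follows from stability.

\medskip

For (i), let $\Sigma_k$ be $\delta_k$-close to $D_\tau$, with $\delta_k\to0$. We must show that a subsequence lies in $\calM$. Each end of $\Sigma_k$ contains infinitely many disjoint essential annuli of modulus at least one, so $\Sigma_k$ is conformally $\calC$. About any base points $z_k$, the graph parametrizations are $(1+o(1))$-quasiconformal essential embeddings of longer and longer cylinders into $\calC$. After translation they subconverge to an automorphism of $\calC$, smoothly by elliptic regularity. So the data $(u_k,Q_k)$, recentered at $z_k$, subconverge to those of a translate of $X_\tau$. As the base points are arbitrary, $u_k$, $\nabla u_k$ and $Q_k$ are uniformly bounded for large $k$. In particular $Q_k$ is constant.

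Let $\xi_k$ be given by Proposition \ref{pr:ft}. The roots of $B_k$ lie in $r_0\le|\lambda|\le1/r_0$ and are zeros of $(M_k)_{12}$, so their number is bounded by Hurwitz's theorem. Using the estimate on $A_k$ and $C_k$, we may assume that the degree is constant, that $\xi_k\to\xi_\infty$, and hence that $m_k\to m_\infty$. Then $m_\infty\xi_\infty=i\sin(\pi q_\tau)\,\xi_\tau/q_\tau$. It follows that
\[
\xi_\infty=p_\infty\xi_\tau,\qquad p_\infty m_\infty=i\sin(\pi q_\tau)/q_\tau,
\]
for a polynomial $p_\infty$ with $p_\infty(0)=1$.

We claim that $p_\infty$ divides $p_0$. Let $p_\infty(\lambda_0)=0$. The double zero of $\sin\pi q_\tau$ at $1$ belongs to $m_\infty$, so $q_\tau(\lambda_0)=n$ is an integer with $n\ge2$. There are zeros $\lambda_k\to\lambda_0$ of $\det\xi_k$, and $\xi_k(z,\lambda_k)$ is a nonzero, bounded, nilpotent solution of \eqref{eq:lax} on $\calC$. Normalize its supremum to be $1$, recenter at a point where its norm exceeds $1/2$, and pass to a limit. This gives a solution with the same properties on $D_\tau$ at $\lambda_0$. Being nilpotent, it is not a multiple of $\xi_\tau$. By Lemma \ref{le:modes}, \eqref{eq:jac} has a nonzero bounded solution with $j=n$. So $n\le L$, which proves the claim.

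Now let $p_k$ be the polynomial with $p_k(0)=1$ whose zeros are those of $m_k$ in $\calD$. These are symmetric in the unit circle, and $p_k\to p_0/p_\infty$. So $p_k\xi_k\in\calP_{2N+1}$ is closed, generates $\Sigma_k$, and converges to the orbit of $\xi_*$. This proves (i).

\medskip

For (iii), let $v\in T_{\xi_*}\calM_p$, and let $w_v$ be its normal variation, modulo Killing fields. The map $v\mapsto w_v$ commutes with rotations in $\theta$ and with translation by $2\pi s_\tau$. By stability in both directions, the eigenvalues of this translation have modulus one. Hence $w_v$ has polynomial growth.

Suppose that $w_v=0$. Up to a Killing field, $\dot X$ is then tangential, and is given by a holomorphic vector field $c(z)\del_z$ on $\calC$. Since $\dot Q=2c'Q$ is constant, so is $c$. After subtracting a multiple of $\del_s\xi_*$ from $v$, we have $\dot u=\dot Q=0$, and so $\dot M=0$. Thus $v$ commutes with $M$, and $v=\dot p\,\xi_\tau$ is tangent to $\calN$. This shows that \emph{the kernel of $v\mapsto w_v$ is tangent to the nodoids}. When $p=p_0$, the equation $\dot\tau=0$ forces $\dot p=0$, so the kernel has dimension one. The image then has dimension $4N+1=(4N+6)-5$, which proves (iii). \qed

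\subsection{Bifurcations}
We now prove Theorem \ref{th:1}. For $0<\phi<2\pi$, define $\tau$ by $\tau^2\sin^2(\phi/2)=j^2-1$, so that $q_\tau(e^{i\phi})=j$, and take $p=1-e^{-i\phi}\lambda$. The nearby root $a=e^{\eta+i\phi}$ of $B$ is a local coordinate on the surface $\calM_p^0$, and $\eta=0$ is the curve of nodoids. All of these surfaces are $R_j$-invariant, and we look for a second period.

Changing the sign of $A$ reverses the action of $\C$. So if $A$ vanishes at $z=0$, then $u$ is even, and $A$ vanishes at $z_1$ if and only if $2z_1$ is a period of $\xi(z)$. As $\deg A\le1$, for $\eta\ne0$ this is the system
\begin{equation}\label{eq:half}
A(z_1,1)=0,\qquad\eta^{-1}A(z_1,e^{i\phi})=0 .
\end{equation}
Up to unimodular factors these are two real equations, analytic across $\eta=0$. At $\eta=0$ the first is $\sigma'=0$. The second is $Y_{11}=0$, where $Y=\del_\eta\xi(z,e^{i\phi})$.

Since $\xi(z,e^{i\phi})$ vanishes when $\eta=0$, $Y$ solves \eqref{eq:lax} on $D_\tau$, and it is a constant multiple of a Hermitian solution. It is not a multiple of $\xi_\tau$, because the roots $a$ of $B$ and $1/\bar a$ of $C$ move with different velocities. So $Y_+\ne0$ in Lemma \ref{le:modes}. At $s=0$, $Y_+$ is proportional to $\left(\begin{smallmatrix}j&\bar c\\-c&-j\end{smallmatrix}\right)$, where $c=Qe^{-u}+e^{i\phi}e^u$. By \eqref{eq:lax}, its diagonal entry has logarithmic derivative $i\tau^2\sin\phi/(2j)$ there. This entry is therefore a multiple of $\sqrt P\,e^{i\vartheta}$, with the sign of $W$ chosen as
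\[
W=j(j^2-1)\cot(\phi/2).
\]
As $Y_{11}(0)=0$, we conclude that
\[
Y_{11}=b_0\,\sigma'+b_1\sqrt P\,\sin(j\theta+\vartheta),\qquad b_1\ne0 .
\]

Put $\Theta(\phi)=\vartheta(2\pi s_\tau)=\pm\Theta_j(\tau)$. By \S2, and because $W$ has a simple zero at $\phi=\pi$, this is a diffeomorphism from $(0,2\pi)$ onto $(-2\pi,2\pi)$. When $\eta=0$, the point $z_1=\pi s_\tau-i\Theta/(2j)$ is a nondegenerate solution of \eqref{eq:half}, so it continues analytically in $(\phi,\eta)$. The period $2z_1$ acts on $X$ by a rigid motion which commutes with $R_j$, and by continuity this is a screw motion about the same axis. Its angle is analytic, and equals $-\Theta(\phi)/j$ at $\eta=0$. By the implicit function theorem, the set where the angle equals $\beta/j$ is an analytic curve parametrized by $\eta$. This is the branch.

To find its normal variation, let $E$ be a rotation invariant complement, in $T_{\xi_*}\calM_p$, to the tangent plane of the nodoids. The form of $Y$ shows that rotations act on $E$ with weight $j$. Translation by the half period $\pi i/j$ preserves $\calM_p^0$, $z_1$ and the angle. It fixes the nodoids and acts on $E$ by $-1$. So it exchanges the two halves of the branch, and the tangent vector $v$ of the branch lies in $E$. By \S4.2, $w_v$ is represented by a nonzero field $\re(\psi e^{ij\theta})$. This field is even and screw invariant. By Lemma \ref{le:lame}, and by continuity when $|\beta|=\pi$, it is a multiple of $\sqrt P\cos(j\theta+\vartheta)$.

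\medskip

We turn to uniqueness. The problem of \cite{MP} concerns normal graphs over $D_\tau$ by functions which satisfy
\[
w(s+2\pi s_\tau,\theta+\alpha)=w(s,\theta+2\pi/j)=w(-s,-\theta)=w(s,\theta).
\]
The branches above have this form, since the translation period of $D_\tau$ has nonzero derivative. The kernel of the linearization contains no function of $s$ alone. Indeed, the even solution of \eqref{eq:jac} with $j=0$ comes from varying the energy in $\sigma''+\frac12\tau^2\sinh2\sigma=0$, and it is not periodic because $(\tau s_\tau)'\ne0$. If $\alpha\notin\pi\mathbb Q$, the kernel has one dimension for each positive multiple $k$ of $j$ with $\Theta_k(\tau)\equiv\pm k\alpha\pmod{2\pi}$.

Two such modes $k<l$ can occur together only if $l\Theta_k\pm k\Theta_l\in2\pi\Z$. This function of $\tau$ is analytic, and it is nonconstant because $\Theta_l$ has a square root singularity at $\tau^2=l^2-1$. So only countably many $\tau$, and hence countably many $\alpha$, are involved. For every other $\alpha$, each nontrivial kernel is simple. The corresponding eigenvalue is $k^2-\varkappa(\tau)^2$, where $\Theta_{\varkappa(\tau)}(\tau)$ is constant. Since $\del_\tau\Theta_k\ne0$, it crosses zero transversally. By \cite{CR} there is exactly one branch at this point, so it is the one constructed above with $k$ in place of $j$. It is $R_k$-invariant, and is $T_{j,\alpha}$-symmetric only when $k=j$. \qed

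\begin{remark}\label{re:third}
When $\alpha=\pi/j$, the branches $\beta=\pm\pi$ start at the same nodoid, and \eqref{eq:bounds} excludes the higher modes there. Among functions which are even in $s$ and in $\theta$ separately, the kernel is spanned by $\sqrt P\cos\vartheta\cos j\theta$. The crossing is transversal as before, so \cite{CR} gives a third branch.
\end{remark}

\section{Global continuation}

We now prove Theorem \ref{th:3}. Given a configuration, take the closed upper half-plane with coordinate $q$, together with $\infty$. Fold each interval $I_n$ by identifying $q$ with $2n-q$, and glue the two real rays $|q|\ge L$ by identifying $q$ with $-q$. The result is a closed disk, and the flat metric gives it a conformal structure. Local coordinates at the fold points are $(q-n)^2$ and $q^{-2}$. Uniformize it by $|\lambda|\le1$, so that $q=\infty$ goes to $\lambda=0$ and $q=1$ goes to $\lambda=1$. Let $a_n$ be the image of $n$, and define $Q\ne0$ by $q^2=Q/\lambda+O(1)$. Set
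\[
A=0,\qquad B=b\prod(1-\lambda/a_n),\qquad C=\frac Qb\prod(1-\bar a_n\lambda),\qquad b^2=|Q|\prod|a_n|,
\]
with $b>0$ and products over the centers of the intervals. This defines $\xi\in\calP_g$, where $g$ is the number of intervals.

The function $\cos\pi q$ respects the gluing and is real on the unit circle, so it extends holomorphically to $\C^*$. The function $\sin^2\pi q$ has simple zeros at $a_n$ and $1/\bar a_n$. Its other zeros have even order, since all other cone angles on the doubled disk are multiples of $2\pi$. Near $0$, $f=q/y$ is holomorphic with $f(0)=1$. Hence $\sin(\pi q)/y$ is single valued and holomorphic on $\C^*$, and Lemma \ref{le:per} applies to
\[
\hat M=\cos\pi q\;I+i\,\frac{\sin\pi q}{y}\,\xi .
\]
Because $1$ is an endpoint of an interval, the disk has angle at least $2\pi$ at $\lambda=1$. So $\sin\pi q$ vanishes there at least to second order, and $\xi$ is closed. If $j$ divides all the centers, Lemma \ref{le:per} applies in the same way with $q/j$ in place of $q$, which proves (ii).

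For (i), $q^2$ identifies the folded half-plane with the sphere slit along $[1,L^2]$, and $q_\tau^2$ maps the unit disk conformally onto this domain. So $q=q_\tau$ and $\xi=\xi_\tau|_{s=0}$.

The trace $2\cos\pi q$ determines the configuration. Indeed, the open half-plane corresponds to the part of the punctured disk where the trace is not in $[-2,2]$. There $q$ is the branch with positive imaginary part for which $q^2-Q/\lambda$ is bounded, and its boundary values show which points are glued. So the map is injective.

For continuity, consider a convergent sequence of configurations. On the doubled disk of the limit, remove the finitely many points of the unit circle which come from endpoints, from $\pm L$ or from integers. The gluing maps do not depend on $(L,h)$. So each compact subset of what remains embeds holomorphically, by means of $q$, in the doubled disks far along the sequence. These embeddings fix $0$ and $\infty$ and preserve the unit circle. They subconverge to a univalent map of the punctured sphere, which must be a rotation. The removed points can be enclosed in small circles whose images converge, so the normalization at $\lambda=1$ makes this rotation the identity. Thus $Q$ and the $a_n$ converge. If $h_n\to0$, then $|a_n|\to1$, and in the limit $B$ and $C$ acquire a common factor, which does not change the surface. So the surfaces converge smoothly on compact sets.

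For (iv), we have $L>2j-1$. Keep $h_0=1$ and increase $h_j$ from $0$ to $j-1$, so that $I_j$ becomes $[1,2j-1]$. Then decrease $h_0$ to $0$. At the end $g=1$, so $2u_z=A$ takes values in a fixed real line. The surface is therefore invariant under a one-parameter group of rigid motions. If it were rotational, then $u_\theta=0$, and $q^2$ would be a Laurent polynomial. But $q^2$ jumps across the image of $I_j$.

Finally, let $p$ be as in \S4, with $p(-1)\ne0$, so that its zeros are simple. They are the images of certain integers $n$ in the configuration of $D_\tau$. Vary $L$, and open small intervals about these integers, keeping the factor of $a_n$ in $B$ and $C$ even when $h_n=0$. This gives a continuous injective map from a neighborhood of the corner in the orthant $\{h_n\ge0\}$ to the orthant $\{\log|a_n|\le0\}$ of $\calM_p^0$. Both have dimension $g$, and $\log|a_n|=0$ exactly when $h_n=0$. Extend the map by reflection in the faces. By invariance of domain, it covers a neighborhood of $\xi_*$ in the orthant.

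For linear $p$ this proves (iii), since the two halves of a branch consist of the same surfaces. For $p=p_0$ it proves (v). Indeed, by assigning to $B$ the roots of $\det\xi$ inside the unit circle, and half of those on it, we find for each $\xi\in\calM$ an element of $\{A=0\}$ with the same $\epsilon$ and determinant. This lies in the orthant and has the same $\tr M$, because \eqref{eq:sys} and $q$ depend only on these data. \qed

\section{Cylindrically bounded annuli}

\subsection{Linear area growth}
On a cylinder of finite type, $u$ is bounded and $Q$ is a nonzero constant. So the curvature is bounded, there are no umbilics, and a multiple of $s$ serves as $\rho$. Cylindrical boundedness was shown in \S3.2.

Conversely, let $\Sigma$ have uniformly linear area growth, with area bound $\Lambda$. Cutoffs which are linear in $\rho$ on $R\le|\rho|\le2R$ have energy $O(1/R)$, so $\Sigma$ is parabolic and is conformally $\calC$. By Proposition \ref{pr:ft} and elliptic estimates, it suffices to prove that $Q$ is a nonzero constant and that $u$ is bounded. We use the Heinz estimate \cite[\S4.3]{McS}: there are $\varepsilon_0,K>0$ such that, for $v\ge0$ on a disk $B_r$,
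\begin{equation}\label{eq:heinz}
\Delta v\ge-2v^2,\quad\int_{B_r}v\le\varepsilon_0\quad\Longrightarrow\quad v(0)\le Kr^{-2}\int_{B_r}v .
\end{equation}
Fix $z_0\in\calC$. A \emph{ring} will mean a round annulus about $z_0$ inside $\frac12\le|z-z_0|\le1$, whose width is bounded below. All bounds are independent of $z_0$.

\smallskip

\emph{Step 1: some ring has bounded area.} Let $\rho_0$ be a median of $\rho$ on $B_2(z_0)$ for Lebesgue measure, and let $R\ge1$. Call a component of $\{|\rho-\rho_0|>R\}$ long if $|\rho-\rho_0|$ reaches $R+1$ on it. A long component contains an intrinsic ball of radius $\frac12$ on which $|\rho-\rho_0|\le R+1$. Such balls have area bounded below, by the Sobolev inequality of \cite{MiS}. So the number of long components is at most some $n_0$ which does not depend on $R$.

Suppose that a long component, say with $\rho>\rho_0$, meets $B_1(z_0)$ and has Euclidean diameter at least $1/(4n_0)$. The function $\min((\rho-\rho_0)_+/R,1)$ equals $1$ on a path of definite diameter in $B_2(z_0)$, and vanishes on half of this disk. Its energy is then bounded below, by the Poincar\'e inequality and the lower bound for the capacity of a continuum. But this energy is at most $\Lambda(R+1)/R^2$. So for a fixed large $R$ there is no such component. Some ring then avoids all long components, and its area is at most $\Lambda(2R+3)$.

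\smallskip

\emph{Step 2: $Q$ is constant.} By \eqref{eq:gauss}, $v=e^{2u}$ satisfies $\Delta v\ge-2v^2$. Subdivide the ring to find one of area at most $\varepsilon_0$. By \eqref{eq:heinz}, $\nabla X$ is bounded on a smaller ring. The equation $\Delta X=\pm2X_s\times X_\theta$ then bounds $\nabla^2X$, and hence $Q$, on its middle circle. The maximum principle bounds $Q(z_0)$. So $Q$ is bounded on $\calC$, and is constant. It is nonzero because $\Sigma$ is complete and is not a sphere.

\smallskip

\emph{Step 3: a local mass bound.} Put $\omega=u-\frac12\log|Q|$, and from now on let $v=2|Q|\cosh2\omega$. Then
\[
\Delta\omega=-2|Q|\sinh2\omega=v-2e^{2u},\qquad\Delta v\ge-2v^2 .
\]
If $\chi$ is a cutoff supported in the ring of Step 1, then
\[
\int\chi^4v=2\int\chi^4e^{2u}+\int\omega\,\Delta(\chi^4)\le K+\frac12\int\chi^4v,
\]
because $|\Delta(\chi^4)|\le K\chi^2$ and $\omega^2\le Kv$. Subdividing and using \eqref{eq:heinz} again, we bound $v$ on a ring, and $\nabla\omega$ on its middle circle. The Pohozaev identity
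\begin{equation}\label{eq:poh}
\int_{B_r}v=\frac r2\int_{\del B_r}\big(2(\del_r\omega)^2-|\nabla\omega|^2+v\big)
\end{equation}
now bounds the integral of $v$ over $B_{1/2}(z_0)$.

\smallskip

\emph{Step 4: $v$ is bounded.} This is the usual Pohozaev argument for blow-up, cf.\ \cite{JWYZ}. Suppose that $v(z_k)\to\infty$, and recenter at $z_k$. By Step 3 and \eqref{eq:heinz}, along a subsequence the measures $v_k$ converge weakly on $B_{1/2}$, and $\omega_k\to\omega_\infty$ smoothly away from finitely many atoms. The origin is an atom, of mass $\mu\ge\varepsilon_0$. The convergence of $\omega_k$ also holds in $L^1$, and $v_\infty=2|Q|\cosh2\omega_\infty$ is integrable by Fatou's lemma. Near $0$,
\[
-\Delta\omega_\infty=2|Q|\sinh2\omega_\infty+2\pi b\,\delta_0,\qquad2\pi|b|\le\mu .
\]
By \eqref{eq:heinz}, $v_\infty=o(|z|^{-2})$. Together with integrability, the Newtonian potential then gives $\nabla\omega_\infty=-b\,z/|z|^2+o(1/|z|)$. Letting $k\to\infty$ and then $r\to0$ in \eqref{eq:poh}, we find $\mu=\pi b^2$. Hence $|b|\ge2$, which contradicts the integrability of $v_\infty$. This proves the equivalence in Theorem \ref{th:4}.

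\subsection{An annulus of infinite type}
We add infinitely many of the bubbles of Sterling and Wente \cite{SW} to a round cylinder. For $0<a<1$ and a line $\ell\subset\C^2$, with orthogonal projection $\Pi_\ell$, put
\[
H_\ell=\Pi_\ell+\frac{\lambda-a}{1-a\lambda}\,\Pi_{\ell^\perp},\qquad\ell(z)=F(z,a)^{-1}\ell .
\]
Up to a unitary gauge independent of $\lambda$, the product $H_\ell^{-1}FH_{\ell(z)}$ is again the frame of a CMC immersion; see \cite{TU} and \cite[\S6]{HKS}. After a translation, this \emph{dressed} immersion is
\begin{equation}\label{eq:dress}
\tilde X=X+i\,\frac{1+a}{1-a}\,F\big(\Pi_{\ell(z)^\perp}-\Pi_{\ell(z)}\big)F^{-1}\Big|_{\lambda=1}.
\end{equation}
Dressing it with $\ell^\perp$ gives back $X$. If $X$ is a cylinder and $M(a)=\pm I$, then $\tilde X$ is a cylinder with monodromy $\tilde M=H_\ell^{-1}MH_\ell$.

The round cylinder $Z$ has $e^u=\frac12$, $Q=\frac14$ and $\tr M=2\cos\pi q$, where $q^2=(1+\lambda)^2/4\lambda$. For $n\ge2$, let $a_n\in(0,1)$ solve $q=n$. We dress only at these points, so the trace never changes, and each dressing moves points by $n/\sqrt{n^2-1}<2$. The zero of $\sin^2\pi q$ at $a_n$ is exactly double. So if $M(a_n)=\pm I$, then $M'(a_n)$ has two eigenlines, and $\tilde M(a_n)=\pm I$ exactly when $\ell$ is one of them.

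Such a dressing preserves the property of being smoothly asymptotic to $Z$ at both ends. Indeed, as $s\to\pm\infty$, $\calA(\del_s)$ at $\lambda=a_n$ tends to a matrix with real nonzero eigenvalues, so $\ell(z)$ tends to one of its eigenlines. By \eqref{eq:dress}, the dressing of $Z$ by an eigenline is invariant under all screw motions about the axis of $Z$, and so is $Z$ again.

Start with $X_1=Z$. Suppose that $X_n$ is asymptotic to $Z$, and that $M(a_k)\ne\pm I$ exactly for $2\le k\le n$. Choose $S_n$, increasing to infinity with $n$, so that on $|s|\ge S_n$ the surface $X_n$ is within distance $1$ of the axis and has $|x_3|\ge n$. Dress $X_n$ at $a_{n+1}$ with an eigenline $\ell_0$ of $M'(a_{n+1})$. Then dress the result at the same point with a line $\ell$ near $\ell_0^\perp$ which is not an eigenline. This gives $X_{n+1}$, which satisfies the inductive hypothesis. We have $|X_{n+1}-X_n|<4$ everywhere, and $X_{n+1}\to X_n$ smoothly on $|s|\le S_n$ as $\ell\to\ell_0^\perp$.

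If these errors are chosen small enough, the $X_n$ converge to a CMC cylinder $X_\infty$ for which the open conditions $M(a_k)\ne\pm I$ all persist. Moreover $|X_\infty-X_n|\le5$ on $S_n\le|s|\le S_{n+1}$, so $X_\infty$ is proper and cylindrically bounded. The traceless part of its monodromy is nonzero and nilpotent at every $a_k$. On a cylinder of finite type this can happen only at the finitely many zeros of $\det\xi$. This completes the proof of Theorem \ref{th:4}. \qed

\medskip

Several questions are left open. Theorem \ref{th:3} continues the branches together, as a two-parameter family, and we have not determined where an individual branch of fixed angle ends. Theorem \ref{th:4} treats annuli only, so two-ended surfaces of positive genus remain to be understood. And the last example shows that a classification with no area bound would have to include surfaces of infinite type.

\end{document}
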